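# Optimal comparison between Eulerian diagnostics and finite-size Lyapunov exponents in two-dimensional flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Climatologies of finite-size Lyapunov exponents (FSLEs) computed from altimetry have been found to show no compact relation with Eulerian diagnostics, although the two descriptions agree on nearly stationary eddies. Here we determine, up to a numerical constant, how Eulerian data constrain the mean exponent $\Lambda$ of a two-dimensional incompressible flow. Let $U$, $A$ and $G$ be the rms values of the velocity, of its time derivative at a fixed point, and of the vorticity gradient. We prove that
$$\Lambda\le\min\left\{\tfrac12(UG)^{1/2},\ \tfrac32(UAG^2)^{1/5}\right\},$$
and that this bound is attained within a constant factor for all $U$, $A$ and $G$. When $k$ spatial derivatives are controlled, the optimal power of $A$ is $(k-1)/(3k-1)$. The bound follows from a local inequality that holds at finite separations. Each of our extremal flows has a twin with $\Lambda=0$ and exactly the same Eulerian statistics, over time windows of any prescribed number of Lyapunov times. We conclude that Eulerian diagnostics give a sharp ceiling on stirring, and that none of them can replace the Lagrangian calculation in general.

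*Keywords:* Stirring; finite-size Lyapunov exponents; Eulerian diagnostics; altimetry; Lagrangian dynamics

## 1. Introduction

Mesoscale currents draw temperature and chlorophyll patches into filaments much thinner than the eddies themselves. The rate of this process can be estimated from altimetry in two ways. Eulerian diagnostics, such as the eddy kinetic energy (EKE), the strain and the Okubo–Weiss parameter, are read directly from velocity maps. Lagrangian diagnostics, such as the FSLE (Aurell et al., 1997), require the integration of trajectories over several weeks.

Whether the second kind can be inferred from the first has often been examined. Waugh et al. (2006) reported a compact relation between finite-time exponents and EKE in the Tasman Sea. Using finer separations and longer integrations in the Algerian basin, d'Ovidio et al. (2009) found that the two descriptions agree only on nearly stationary eddies. Their FSLE climatology had no compact relation with EKE, strain, vorticity or vorticity gradient. Hernández-Carrasco et al. (2012) later obtained regional relations between FSLE and EKE in a global model. Other authors have added Eulerian information on time variability (Hua and Klein, 1998; Lapeyre et al., 1999; Sturman and Wiggins, 2009; Manoharan et al., 2024), or have predicted tracer gradients from nearly stationary fields (Resseguier et al., 2022).

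However, these relations are empirical or rest on approximations, and the rigorous results known to us cover two extreme cases. For any flow, the strain bounds the mean exponent (Ottino, 1989; see Crippa and De Lellis, 2008, for finite separations). This bound ignores time dependence. For steady flows, typical separations grow at most linearly and the exponent vanishes (Bonicatto and Marconi, 2021; Bruè et al., 2024; Hu et al., 2026). Between these cases there are scaling arguments and simulations for random fields. In units of the Eulerian frequency they give an exponent of order $\mathrm{Ku}^{1/2}\log\mathrm{Ku}$ (Isichenko, 1992), or at most $\log\mathrm{Ku}$ (Milovanov et al., 2009), where Ku is the Kubo number. How much can a nearly stationary flow stir? And could a better Eulerian diagnostic restore a compact relation?

In this paper we answer both questions for smooth incompressible flows, with no assumption of isotropy, Gaussianity or nondegenerate stagnation points. At given velocity and vorticity gradient, the largest possible exponent scales as the fifth root of the Eulerian frequency. Flows that reach this ceiling can be indistinguishable, by any Eulerian diagnostic, from flows with zero exponent. The results are analytical, and no data or simulations are used.

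Section 2 defines the diagnostics and Section 3 constructs the extremal flows. Section 4 treats individual particle pairs first and climatologies afterwards. Sections 5 and 6 discuss the scope of the results.

## 2. Methods

By a *flow* we mean a smooth, divergence-free, doubly periodic velocity field $\mathbf u=(u,v)=(\partial_y\psi,-\partial_x\psi)$. The periods are arbitrary. The field may be random, its statistics are stationary in time, and the field and each of its derivatives have deterministic bounds. Time-periodic and quasi-periodic fields are included by randomising their phases. In the geostrophic case $\psi$ is proportional to the sea-surface height.

Brackets $\langle\cdot\rangle$ denote the average over area and realisations. For an ergodic flow this is the basin mean of the climatology. Advection preserves area, so an Eulerian field sampled along a uniformly seeded trajectory is a stationary process with the same mean. The Birkhoff, maximal and subadditive ergodic theorems therefore apply (Krengel, 1985).

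The speed, vorticity and strain are
$$q=|\mathbf u|,\qquad \omega=v_x-u_y,\qquad s=\left[(u_x-v_y)^2+(v_x+u_y)^2\right]^{1/2}.$$
The symmetric part of $\nabla\mathbf u$ has eigenvalues $\pm s/2$, and $s^2+\omega^2=2|\nabla\mathbf u|^2$. Tensors carry the Euclidean norm $|\cdot|$. We set
$$U=\langle q^2\rangle^{1/2},\qquad A=\langle|\partial_t\mathbf u|^2\rangle^{1/2},\qquad G_k=\langle|\nabla^k\mathbf u|^2\rangle^{1/2}.$$
Thus $U^2/2$ is the mean plus eddy kinetic energy. Integration by parts gives $G_1^2=\langle s^2\rangle$ and $G_2^2=\langle|\nabla\omega|^2\rangle$. We write $G=G_2$, and we exclude the trivial case of spatially uniform flow.

The Eulerian frequency and the strain scale of order $k\ge2$ are
$$\Omega=A/U,\qquad S_k=U^{1-1/k}G_k^{1/k}.$$
Hölder's inequality for the Fourier coefficients gives $G_1\le S_k$. The quantity that will control stirring is
$$B_k=S_k\min\left\{1,\ (\Omega/S_k)^{\frac{k-1}{3k-1}}\right\}=\min\left\{S_k,\ \left[(UA)^{k-1}G_k^2\right]^{\frac1{3k-1}}\right\}.\tag{1}$$
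It is nondecreasing in each of $U$, $A$ and $G_k$.

For the FSLE we adopt the scheme of d'Ovidio et al. (2009). Three probes are released at distance $\delta_0$ from a reference particle, at the vertices of an equilateral triangle. If $\tau$ is the first time at which one of them reaches distance $\delta_f=r\delta_0$, then
$$\lambda=\frac{\log r}{\tau},$$
with $\lambda=0$ if this never happens. Always $\lambda\le\sup|\nabla\mathbf u|$.

Let $\Phi_t$ be the flow map. The limit $\lambda_\infty=\lim_{t\to\infty}t^{-1}\log\|\nabla\Phi_t\|$, with $\|\cdot\|$ the operator norm, exists almost surely. We put $\Lambda=\langle\lambda_\infty\rangle$. Backward integration gives the same $\Lambda$, because a $2\times2$ matrix of unit determinant has the same norm as its inverse.

The next lemma identifies $\Lambda$ as the mean FSLE of a calculation that resolves arbitrarily thin filaments. Its inner limit, taken at fixed $r$, was studied by Karrasch and Haller (2013).

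**Lemma 1.** $\displaystyle\lim_{r\to\infty}\ \limsup_{\delta_0\to0}\ |\langle\lambda\rangle-\Lambda|=0.$

*Proof.* Every line through the origin lies within $30^\circ$ of one of the three probe axes. Some probe direction is therefore stretched by at least $\frac{\sqrt3}{2}\|\nabla\Phi_t\|$. Let $t(R)\in(0,\infty]$ be the first time at which $\|\nabla\Phi_t\|=R$. For $r>2$, linearisation on bounded time intervals shows that all limit points of $\tau$ as $\delta_0\to0$ lie in $[t(r/2),t(2r)]$. Since $(\log R)/t(R)\to\lambda_\infty$ as $R\to\infty$, dominated convergence gives the result. ∎

## 3. Synthetic velocity fields

### 3.1 A steady branching current

We first build a current that divides into $N^2$ slow branches, so that its transit time varies rapidly across streamlines. The nested squares follow the idea of Whitney (1935). Related constructions for steady planar flows appear in Alberti et al. (2013) and Marconi (2021).

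**Lemma 2.** There are constants $a>0$ and $C_k$ with the following property. For every $N=2^n$, $n\ge1$, there is a smooth stream function on $Q=[0,1]^2$, equal to $y$ near the boundary, such that:

1. The streamline $\psi=h$ runs from $(0,h)$ to $(1,h)$ in a time $T(h)$, where $T$ is smooth and equals $1$ near $h=0$ and $h=1$.
2. $|\mathbf u|\le C_0$, and $|\nabla^k\mathbf u|\le C_kN^{k-1}$ for every $k\ge2$.
3. $|T'(h)|\ge aN^2$ on a set of values of $h$ of measure at least $a$.

*Proof.* **A smooth baker's map.** Divide $Q$ into four equal squares $Q_i$, and also into four equal horizontal strips $P_i$. Let $L_i:Q_i\to P_i$ be affine with linear part $\mathrm{diag}(2,1/2)$. For a rectangle $P$, write $\rho P$ for its concentric copy scaled by $\rho$.

Fix a diffeomorphism $H$ of $Q$ that is the identity near the boundary and equals $L_i$ on $\frac12Q_i$. It is obtained by shrinking these four squares, sliding them one at a time along paths that avoid the others, and expanding them. This is the disc theorem (Hirsch, 1976, Chapter 8).

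For $0<\eta\le1/4$ choose a smooth even function $\gamma$, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1-\eta]$ and to $0$ beyond $1-\eta/2$. Its $j$th derivative can be taken to be $O(\eta^{-j})$. On $[-1,1]^2$ define
$$R_\eta(\mathbf z)=\rho(\mathbf z)\,\mathbf z,\qquad \rho(\mathbf z)=1-\tfrac12\gamma(z_1)\gamma(z_2).$$
The factor $\rho$ is nondecreasing along rays. Hence $R_\eta$ is bijective and its Jacobian $\rho(\rho+\mathbf z\cdot\nabla\rho)$ is at least $1/4$. It is the identity near the boundary and equals $\mathbf z/2$ on $(1-\eta)[-1,1]^2$. Each derivative of $R_\eta$ and of its inverse is bounded by a constant times a power of $1/\eta$.

Apply an affine copy of $R_\eta$ in each $Q_i$, then $H$, then a copy of $R_\eta^{-1}$ in each $P_i$. The resulting diffeomorphism $\mathcal B_\eta$ is the identity near $\partial Q$ and equals $L_i$ on $(1-\eta)Q_i$. Its derivatives of order $k+1$ are bounded by $C_k\eta^{-p_k}$, for some exponents $p_k$.

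**Iteration.** For $1\le j\le n$ put
$$\eta_j=\frac1{4\min(j,n+1-j)^2},\qquad \mu_j=\prod_{i\le j}(1-\eta_i),\qquad\mu_0=1 .$$
Since $\sum\eta_j\le\pi^2/12$, we have $\mu_j>1/6$.

Start from $\psi_0=y$, with $Q$ as the only square of generation $0$. In each square of generation $j$, compose $\psi_j$ with a rescaled copy of $\mathcal B_{\eta_{j+1}}$. This defines $\psi_{j+1}$. The corresponding copies of the squares $(1-\eta_{j+1})Q_i$ form generation $j+1$.

By induction, generation $j$ has $4^j$ squares of side $2^{-j}\mu_j$. On each of them $\psi_j=2^{-j}y+\text{const}$. The ranges of $\psi_j$ on these squares are non-overlapping intervals of length $4^{-j}\mu_j$, because the four children of a square are sent into different strips.

Fix also a smooth function $b\ge0$, not identically zero, supported inside $Q$ and with $|b_y|<1$. Let $\psi^{(0)}=\psi_n$. Let $\psi^{(1)}$ be obtained by composing $\psi_n$, in each square of generation $n$, with a copy of $(x,y)\mapsto(x,y+b)$.

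**Properties 1 and 2.** Both stream functions are the $y$-component of a diffeomorphism that is the identity near $\partial Q$. This gives property 1, with $T(h)=\frac{d}{dh}\,\mathrm{area}\{\psi<h\}$.

At a point of a square of generation $j<n$ that lies in none of its children,
$$|\nabla^k\mathbf u|\le C_k\,2^{j(k-1)}\,\min(j+1,n-j)^{2p_k},$$
after enlarging $C_k$. For $k=0$, the product $2^{-j}(j+1)^{2p_0}$ is bounded. For $k\ge2$, write $2^{j(k-1)}=N^{k-1}2^{-(n-j)(k-1)}$ and note that $2^{-(n-j)}(n-j)^{2p_k}$ is bounded. In generation $n$ the bound $C_kN^{k-1}$ is immediate for all $k\ge0$. This gives property 2.

**Property 3.** Let $\theta(h)$ be the transit time across $Q$ for the stream function $y+b$. It equals $1$ near the endpoints. It is not constant, since $\mathrm{area}\{y+b<h\}<h$ for some $h$. So $|\theta'|\ge2a_0$ on some interval of length $a_1$, with $a_0,a_1>0$.

Let $[h_0,h_0+\mu_nN^{-2}]$ be the range of $\psi_n$ on a square of generation $n$. On this interval the two transit times differ by
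$$T^{(1)}(h)-T^{(0)}(h)=\mu_n\left[\theta\!\left(\frac{N^2(h-h_0)}{\mu_n}\right)-1\right].$$
There are $N^2$ such intervals. The derivative of the difference therefore has modulus at least $2a_0N^2$ on a set of measure at least $a_1/6$. One of the two stream functions then satisfies property 3 with $a=\min(a_0,a_1/12)$. ∎

### 3.2 Two time-dependent perturbations

Take the periodic cell $[0,5]\times[0,1]$ and place the current of Lemma 2 in $4\le x\le5$. In the channel $0\le x\le4$ define two flows,
$$\mathbf u_\pm=\left(1,\ \tfrac{\epsilon}{2}\,[\chi(x)\pm\chi(x-3)]\,F(t-x)\right),\qquad \epsilon=MN^{-2}.\tag{2}$$
Here $\chi$ is a smooth function with unit integral, supported inside $(0,1)$. The constant $M$ will be chosen independently of $N$. The signal is
$$F(t)=\sum_{j\in\mathbb Z}\varphi(z_j)\,(\alpha_j+\beta_jz_j),\qquad z_j=2t-j-\zeta .\tag{3}$$
The function $\varphi$ is smooth, supported inside $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. The variables $\alpha_j$ and $\beta_j$ are uniform on $[-1,1]$, the phase $\zeta$ is uniform on $[0,1]$, and all are independent.

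The process $F$ is stationary and ergodic, with bounded derivatives. Each of its terms lasts less than one time unit. Both fields in (2) are divergence-free. By Lemma 2, for a given $k\ge2$ they satisfy
$$U\le C,\qquad G_k\le CN^{k-1},\qquad A\le CN^{-2},\tag{4}$$
where $C\ge1$ depends only on $k$ and $M$.

## 4. Results

### 4.1 Separation of individual pairs

The strain bound comes from following the Euclidean distance between two particles. We follow a different distance, which includes the volume flux passing between them. Adapted metrics are standard in stability theory (Lohmiller and Slotine, 1998), and the stream function is used to compare trajectories of steady flows by Bonicatto and Marconi (2021).

Fix a threshold speed $c>0$. Put $q_c=\max(q,c)$ and $V=\max(c,\sup q)$. For a field $f$, let $[f]_\delta$ be the maximum of $|f|$ over the disc of radius $\delta$ around the point considered, at the same instant. Define the Eulerian field
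$$g_{c,\delta}=\frac{c^2s}{2q_c^2}+\left(\frac{q_c}{2c^2}+\frac1{q_c}\right)[\partial_t\mathbf u]_\delta+\frac\delta2\left([\nabla^2\mathbf u]_\delta+\frac{s\,[\nabla\mathbf u]_\delta}{q_c}\right).\tag{5}$$

**Theorem 1.** Suppose that the separation $\boldsymbol\xi\ne0$ of a probe from a reference particle stays at most $\delta$ during $[0,t]$. Then
$$\log\frac{|\boldsymbol\xi(t)|}{|\boldsymbol\xi(0)|}\le\log\frac{2V^2}{c^2}+\int_0^t g_{c,\delta}\,dt',\tag{6}$$
where $g_{c,\delta}$ is evaluated on the reference trajectory. The same holds backward in time.

*Proof.* Let $J=\psi(\mathbf x+\boldsymbol\xi,t)-\psi(\mathbf x,t)$, and define
$$X=\frac{c|\boldsymbol\xi|}{q_c},\qquad Y=\frac Jc,\qquad D=(X^2+Y^2)^{1/2}.$$
Since $\mathbf u\cdot\nabla\psi=0$, the flux changes at the rate $\dot J=\psi_t(\mathbf x+\boldsymbol\xi,t)-\psi_t(\mathbf x,t)$. Hence
$$|\dot Y|\le\frac{q_c}{c^2}\,[\partial_t\mathbf u]_\delta\,X.\tag{7}$$

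With $\mathbf n=\boldsymbol\xi/|\boldsymbol\xi|$, Taylor's formula gives
$$\frac{d}{dt}\log|\boldsymbol\xi|\le\mathbf n\cdot(\nabla\mathbf u)\mathbf n+\frac\delta2[\nabla^2\mathbf u]_\delta .$$

At almost every time at which $q\le c$, the Lipschitz function $q_c$ has zero derivative. At such times
$$\dot X/X\le \frac s2+\frac\delta2[\nabla^2\mathbf u]_\delta.\tag{8}$$

When $q>c$, put $\mathbf e=\mathbf u/q$. Along the trajectory,
$$\dot q/q=\mathbf e\cdot(\nabla\mathbf u)\mathbf e+\mathbf e\cdot\partial_t\mathbf u/q .$$
The stretching rate of a direction at angle $\vartheta$ from the principal strain axis is $\frac s2\cos2\vartheta$. So if $\phi$ is the angle between $\mathbf n$ and $\mathbf e$,
$$|\mathbf n\cdot(\nabla\mathbf u)\mathbf n-\mathbf e\cdot(\nabla\mathbf u)\mathbf e|\le s|\sin\phi|.$$
Expanding $J$ gives $q|\boldsymbol\xi||\sin\phi|\le|J|+\frac12[\nabla\mathbf u]_\delta|\boldsymbol\xi|^2$, and therefore
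$$|\sin\phi|\le\frac{c^2}{q^2}\frac{|Y|}{X}+\frac{\delta[\nabla\mathbf u]_\delta}{2q}.$$
Combining these relations,
$$\frac{\dot X}{X}\le\frac{c^2s}{q^2}\frac{|Y|}{X}+\frac{|\partial_t\mathbf u|}{q}+\frac\delta2\left([\nabla^2\mathbf u]_\delta+\frac{s[\nabla\mathbf u]_\delta}{q}\right).\tag{9}$$

Insert (7), and either (8) or (9), into $D\dot D=X\dot X+Y\dot Y$. Using $X|Y|\le D^2/2$ and $X^2\le D^2$, we obtain $\dot D\le g_{c,\delta}D$ in both cases. Finally $|J|\le V|\boldsymbol\xi|$, so
$$\frac cV|\boldsymbol\xi|\le D\le\frac{\sqrt2\,V}{c}|\boldsymbol\xi| .$$
Integration gives (6). Reversing time leaves (5) unchanged. ∎

In a steady flow the second term of (5) vanishes, and for small $\delta$ and $c$ the strain contributes only near stagnation points. Theorem 1 also covers nearly stationary gyres. Suppose that a parcel stays where $0<q_1\le q\le q_2$, $s\le s_0$ and $|\partial_t\mathbf u|\le A_1\le s_0q_2$. Letting $\delta\to0$ with $c^4=q_1^2q_2A_1/s_0$ gives
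$$\lambda_\infty\le\frac{(s_0q_2A_1)^{1/2}+A_1}{q_1}.$$

### 4.2 Distribution of large FSLE values

Transport barriers are commonly drawn as the set on which the FSLE exceeds a threshold. Theorem 1 bounds the area of this set at finite $\delta_0$ and $\delta_f$, and it also bounds the mean exponent.

**Corollary 1.** (a) If $r>2V^2/c^2$, the mean area fraction on which $\lambda>\lambda_*$ is at most
$$\frac{\langle g_{c,\delta_f}\rangle}{\lambda_*}\left(1-\frac{\log(2V^2/c^2)}{\log r}\right)^{-1}.$$
(b) For every $c>0$ and every fixed $\delta_f$,
$$\Lambda\le\langle g_{c,0}\rangle,\qquad \limsup_{\delta_0\to0}\langle\lambda\rangle\le\langle g_{c,0}\rangle .\tag{10}$$

*Proof.* (a) Apply (6) at time $\tau$ to the probe that reaches $\delta_f$:
$$\left(1-\frac{\log(2V^2/c^2)}{\log r}\right)\lambda\le\frac1\tau\int_0^\tau g_{c,\delta_f}\,dt .$$
By the maximal ergodic theorem, the probability that some running average of $g_{c,\delta_f}$ exceeds a level $\lambda'$ is at most $\langle g_{c,\delta_f}\rangle/\lambda'$.

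(b) For the first inequality, let the separation tend to zero in (6), average, divide by $t$ and let $t\to\infty$.

For the second, fix $\delta<\delta_f$ and apply (6) at the first time $\tau'\le\tau$ at which a probe reaches $\delta$. As $\delta_0\to0$, we have $\tau'\to\infty$ and $\log(\delta_f/\delta_0)\sim\log(\delta/\delta_0)$. Hence $\limsup\lambda$ is at most the Birkhoff average of $g_{c,\delta}$. Since $\lambda$ is bounded, we may average this inequality and then let $\delta\to0$. ∎

Letting $c\to\infty$ in (10) recovers the classical bound $\Lambda\le\langle s\rangle/2\le S_k/2$.

### 4.3 Time-averaged fields

We now express (10) in terms of the usual climatological quantities.

**Theorem 2.** Every flow satisfies
$$\Lambda\le\min\left\{\tfrac12(UG)^{1/2},\ \tfrac32(UAG^2)^{1/5}\right\}.\tag{11}$$
More generally, $\Lambda\le9k\,B_k$ for every $k\ge2$. The same bounds hold for $\limsup_{\delta_0\to0}\langle\lambda\rangle$ at any fixed $\delta_f$.

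*Proof.* Since $c^2\le q_c^2\le q^2+c^2$,
$$\left(\frac{q_c}{2c^2}+\frac1{q_c}\right)^2\le\frac{q^2+9c^2}{4c^4}.$$
The Cauchy–Schwarz inequality then gives
$$\langle g_{c,0}\rangle\le\frac12\left\langle\frac{c^2s}{q_c^2}\right\rangle+\frac{A\sqrt{U^2+9c^2}}{2c^2}.\tag{12}$$
It remains to show that slow fluid cannot carry much strain. Below we assume $A>0$. The case $A=0$ follows by letting $c\to0$.

**The case $k=2$.** Let $f$ be the odd function with $f'(z)=\min(1,c^4/z^4)$, so that $|f|\le4c/3$. Both $f'(u)$ and $f'(v)$ are at least $c^4/q_c^4$. Using $s^2\le2|\nabla\mathbf u|^2$ and integrating by parts,
$$\left\langle\frac{c^2s}{q_c^2}\right\rangle^2\le2\left\langle f'(u)|\nabla u|^2+f'(v)|\nabla v|^2\right\rangle=-2\left\langle f(u)\Delta u+f(v)\Delta v\right\rangle .$$
Since $|\Delta\mathbf u|=|\nabla\omega|$, the right side is at most $\frac{8\sqrt2}{3}cG\le4cG$. The first term of (12) is thus at most $(cG)^{1/2}$.

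Write $S=S_2=(UG)^{1/2}$, and take $c=z^2U$ with $z^5=2\Omega/S$. Then
$$\langle g_{c,0}\rangle\le zS\left(1+\tfrac14\sqrt{1+9z^4}\right).$$
If $\Omega/S\le3^{-5}$, then $\sqrt{1+9z^4}<1.1$, and the right side is less than $\frac32S^{4/5}\Omega^{1/5}=\frac32(UAG^2)^{1/5}$. If $\Omega/S>3^{-5}$, the classical bound $S/2$ is already smaller than this quantity. This proves (11).

**General $k$.** Let $w$ be a smooth function on an interval $I$ of length $\ell$. We claim that
$$\int_I|w'|\min(1,c^2/w^2)\le4(k-1)c+\ell^{k-1}\int_I|w^{(k)}| .\tag{13}$$
If $w'$ has at most $k-2$ zeros, then $I$ splits into at most $k-1$ intervals of monotonicity. Each contributes at most $\int_{\mathbb R}\min(1,c^2/z^2)\,dz=4c$. Otherwise, Rolle's theorem shows that each of $w',\dots,w^{(k-1)}$ vanishes somewhere in $I$. Then $\int_I|w^{(j)}|\le\ell\int_I|w^{(j+1)}|$ for $1\le j<k$. This proves (13).

Apply (13) to $u$ and $v$ along both coordinate directions, and average over the position of $I$. Since $s\le|u_x|+|u_y|+|v_x|+|v_y|$,
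$$\frac12\left\langle\frac{c^2s}{q_c^2}\right\rangle\le\frac{8(k-1)c}{\ell}+\ell^{k-1}G_k .$$
Take $\ell=(c/G_k)^{1/k}$ and $c=zU$ with $z\le1$. Then (12) gives
$$\langle g_{c,0}\rangle\le8kS_kz^{1-1/k}+2\Omega z^{-2}.$$
For $\Omega\le S_k$, the choice $z=(\Omega/S_k)^{k/(3k-1)}$ yields $(8k+2)B_k\le9kB_k$. For $\Omega>S_k$, the classical bound suffices. ∎

Gridded altimetric fields have finite resolution, and in that case the power of $\Omega$ rises to $1/3$, up to a logarithm.

**Corollary 2.** If the flow contains no wavenumber above $\kappa$, and $0<\Omega\le\kappa U$, then
$$\Lambda\le12\,(\kappa U)^{2/3}\,\Omega^{1/3}\left(3+\log\frac{\kappa U}{\Omega}\right).$$

*Proof.* Here $S_k\le\kappa U$ for all $k$. Take $k=\lceil2+\log(\kappa U/\Omega)\rceil$. Since $\frac{k-1}{3k-1}=\frac13-\frac{2}{3(3k-1)}$, we get $B_k\le e^{2/9}(\kappa U)^{2/3}\Omega^{1/3}$. Now apply Theorem 2, noting that $9e^{2/9}<12$. ∎

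### 4.4 Extremal flows with identical Eulerian statistics

We finally show that Theorem 2 is optimal, and that no Eulerian diagnostic gives a nontrivial lower bound in general.

**Theorem 3.** For every $k\ge2$ and $m\ge1$ there is a constant $c_{k,m}>0$ with the following property. Given any positive $U_0$, $A_0$ and $G_0$, let $B_0$ be the value of (1) at these arguments. There are two ergodic flows $\mathbf u_+$ and $\mathbf u_-$ on the same domain such that:

1. Both have $U\le U_0$, $A\le A_0$ and $G_k\le G_0$.
2. Their mean exponents are $\Lambda_+\ge c_{k,m}B_0$ and $\Lambda_-=0$.
3. Over any time window of length $m/\Lambda_+$, the two complete velocity fields have the same probability law. The entire velocity record at any fixed point also has the same law in both flows.

*Proof.* We study the flows (2) and then rescale them.

**Equality of the statistics.** During $[t_0,t_0+1]$, the part of the field containing $\chi(x)$ depends on $F$ only in $(t_0-1,t_0+1)$. The part containing $\chi(x-3)$ depends on $F$ only in $(t_0-4,t_0-2)$. No term of (3) meets both intervals.

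Given $\zeta$, change the signs of the coefficients of all terms that meet the second interval. This preserves their joint law and turns $\mathbf u_+$ into $\mathbf u_-$ throughout the window.

At a fixed point, at most one of the two parts is present. The two records then either coincide or are related by $F\mapsto-F$, which also preserves the law.

**The return map.** Let $t_1<t_2<\cdots$ be the positive times at which a particle crosses the section $x=0$, and let $h_i$ be its ordinate there. The quantity $t-x$ equals $t_i$ during the following passage through the channel. In $\mathbf u_+$ the two lateral displacements add, so
$$h_{i+1}=h_i+\epsilon F(t_i)\pmod 1,\qquad t_{i+1}=t_i+4+T(h_{i+1}).\tag{14}$$
In $\mathbf u_-$ they cancel, and $h_{i+1}=h_i$.

The velocity is $(1,0)$ near the section. A variation $(\delta h_i,\delta t_i)$ therefore corresponds to the equal-time displacement $(-\delta t_i,\delta h_i)$. In $\mathbf u_-$, $\delta h_i$ is constant and $\delta t_i$ grows at most linearly. Hence $\Lambda_-=0$.

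**Growth in one circuit.** We average the logarithm of the stretching over the random forcing. Similar ideas are used for random Schrödinger operators (Avron et al., 1983) and for randomly perturbed standard maps (Blumenthal et al., 2017).

In $\mathbf u_+$ put $\mathbf w_i=(p_i,\sigma_i)=(\delta h_i/\epsilon,\delta t_i)$, with $\mathbf w_1=(1,0)$, and use the maximum norm. Writing $F$ and $F'$ for their values at $t_i$, the linearisation of (14) is
$$p_{i+1}=p_i+F'\sigma_i,\qquad \sigma_{i+1}=\sigma_i+K_ip_{i+1},\qquad K_i=\epsilon T'(h_i+\epsilon F).$$

Condition on the past, meaning $\zeta$, the initial position and all coefficients that have acted on the particle before $t_i$. This fixes $t_i$, $h_i$ and $\mathbf w_i$. The particle has so far sampled the signal only at arguments smaller than $t_i-4$. The coefficients of the terms present at $t_i$ are therefore still independent and uniform.

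One of these terms has $|z_j|\le1/2$, and it contributes $(\alpha_j+\beta_jz_j,\,2\beta_j)$ to $(F,F')$. Given all other coefficients, $(F,F')$ thus has density $1/8$ on a parallelogram whose extent in $F$ is at most $3$. Write $\log^\pm z=\max(\pm\log z,0)$. For any function $Z$ of $F$,
$$\mathbb E\left[\log^-|Z(F)+F'|\ \big|\ \text{past}\right]\le\frac38\int_{\mathbb R}\log^-|z|\,dz=\frac34 .\tag{15}$$

Set $\tilde p=p_i$ if $|K_i|<1$, and $\tilde p=p_i+\sigma_i/K_i$ otherwise. Given the past, $\tilde p$ is a function of $F$ alone. Using $p_{i+1}$ in the first case and $\sigma_{i+1}$ in the second,
$$\|\mathbf w_{i+1}\|\ge\max(1,|K_i|)\,|\tilde p+F'\sigma_i|,\qquad \max(|\tilde p|,|\sigma_i|)\ge\tfrac12\|\mathbf w_i\| .$$

Let $C_F\ge1$ be a bound for $|F'|$. If $|\tilde p|\ge2C_F|\sigma_i|$, then $|\tilde p+F'\sigma_i|\ge\|\mathbf w_i\|/4$. Otherwise,
$$|\tilde p+F'\sigma_i|\ge\frac{\|\mathbf w_i\|}{4C_F}\,\left|\frac{\tilde p}{\sigma_i}+F'\right| .$$
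By (15), with $C_*=1+\log(4C_F)$,
$$\mathbb E\left[\log\frac{\|\mathbf w_{i+1}\|}{\|\mathbf w_i\|}\ \Big|\ \text{past}\right]\ge\mathbb E\left[\log^+|K_i|\ \big|\ \text{past}\right]-C_* .\tag{16}$$

**The mean exponent.** The event $t_i\le t$ is determined by the past. We may therefore sum (16) over the crossings in $(0,t]$ and average.

The left side telescopes. For fixed $N$, the return times and the velocity gradient are bounded, so the result is at most $\langle\log\|\nabla\Phi_t\|\rangle$ plus a constant independent of $t$.

For the right side, fix a realisation. Uniformly seeded particles keep density $1/5$ and cross the section at unit speed. The mean number of crossings in $dh\,dt$ is thus $dh\,dt/5$. The shift by $\epsilon F(t)$ does not change an integral over the periodic variable $h$. Dividing by $t$, letting $t\to\infty$ and using Lemma 2, we obtain
$$\Lambda_+\ge\frac15\left(\int_0^1\log^+|\epsilon T'(h)|\,dh-C_*\right)\ge\frac{a\log(aM)-C_*}{5}.$$
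Choose $M$ so that the right side equals $m$. This choice does not depend on $N$.

**Rescaling.** Let $S_0=U_0^{1-1/k}G_0^{1/k}$, and let $C$ be the constant in (4). Replace the flows by $\nu L\,\mathbf u_\pm(\mathbf x/L,\nu t)$, where
$$\nu=\frac{B_0}{2C},\qquad L=\frac{U_0}{C\nu}.$$
Take for $N$ the power of two in $(N_*/2,N_*]$, where $N_*=(2S_0/B_0)^{k/(k-1)}>2$. Then (4) gives $U\le U_0$ and
$$G_k\le(C\nu)^k\,(N/U_0)^{k-1}\le S_0^k/U_0^{k-1}=G_0 .$$
Moreover $N^{-2}\le4N_*^{-2}\le(B_0/S_0)^{2k/(k-1)}$ and $\nu\le B_0$. Hence, by (1),
$$A\le\nu U_0N^{-2}\le U_0S_0\,(B_0/S_0)^{\frac{3k-1}{k-1}}\le A_0 .$$
Finally $\Lambda_+\ge m\nu=mB_0/(2C)$, and the statistics agree over windows of length $1/\nu\ge m/\Lambda_+$. ∎

Theorems 2 and 3 together determine the largest mean exponent allowed by the Eulerian data. For all positive $U_0$, $A_0$ and $G_0$,
$$c_{k,1}\,B_0\ \le\ \sup\{\Lambda:\ U\le U_0,\ A\le A_0,\ G_k\le G_0\}\ \le\ 9k\,B_0 .\tag{17}$$

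## 5. Summary and discussion

The two climatological and dynamical observations of d'Ovidio et al. (2009) recalled in the Introduction now have quantitative counterparts. Their observation on nearly stationary eddies corresponds to Theorems 1 and 2: exponential stretching is limited by the Eulerian time variability, whatever the geometry of the streamlines.

The fifth root comes from the balance in (12). Fluid slower than $c$ supports a stretching rate of order $(cG)^{1/2}$ at most, and faster fluid adds a rate of order $UA/c^2$ at most. The branching current makes both contributions effective, because it sends a fixed fraction of the fluid back and forth between slow branches and a fast channel.

With $\mathrm{Ku}=S_2/\Omega\gg1$, the largest value of $\Lambda/\Omega$ is of order $\mathrm{Ku}^{4/5}$. The laws of Isichenko (1992) and Milovanov et al. (2009), which concern particular random fields, therefore cannot be extended to general flows.

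The absence of a compact relation corresponds to Theorem 3. The flows $\mathbf u_+$ and $\mathbf u_-$ have the same climatological maps of EKE, strain and Okubo–Weiss parameter, and the same frequency spectrum at every point. They also agree on every diagnostic that is nonlocal in space or that involves any number of time derivatives. By Lemma 1, their mean FSLEs nevertheless approach opposite ends of the allowed range.

Even finite-time exponents have identical statistics in the two flows, as long as the integration is shorter than the window. A compact relation found with short integrations, like that of Waugh et al. (2006), thus need not survive longer ones.

The results have several limits:

- The domain is periodic and has no coasts. The extremal flows are kinematic, multiscale and randomly forced. Approximate relations may well hold within a dynamically restricted class, such as quasi-geostrophic turbulence.
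- Optimality concerns the limit described in Lemma 1, and holds up to constants. It is proved for each finite $k$, but not for the strictly band-limited fields of Corollary 2.
- The second term of (11) is smaller than the first only when $\Omega/S_2<3^{-5}$. For observed fields, the local estimate (10), minimised over $c$, is the more useful form. It avoids the interpolation steps and is never worse than the strain bound.

## 6. Conclusions

Kinetic energy, vorticity gradient and Eulerian frequency set a ceiling on the mean FSLE of a two-dimensional incompressible flow. Eq. (17) gives this ceiling up to a constant, for all values of the three quantities and for every finite order of smoothness. The underlying field $g_{c,\delta}$ requires only velocity maps and their time derivative, so it can be evaluated before any trajectory is computed.

Below the ceiling, Eulerian statistics do not determine the stirring rate. Two flows can share all such statistics over many Lyapunov times, while one stirs at a fixed fraction of the maximal rate and the other has zero exponent. They differ only in whether successive displacements of the same parcel add or cancel, and this is information that a sufficiently long Lagrangian calculation supplies.
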